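\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}

\title{Highly connected Ramsey theory at and above the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E57, 05C63}
\keywords{partition relations, highly connected graphs, guessing models,
Proper Forcing Axiom, weakly compact cardinals}

\begin{document}
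\begin{abstract}
  We study the partition relation $\nu \rightarrow_{hc} (\nu)^2_\lambda$, which asks
  for a monochromatic subgraph of size $\nu$ that cannot be disconnected by deleting
  fewer than $\nu$ vertices. Lambie-Hanson derived the weaker well-connected relation
  from the existence of guessing models. We show that his conclusion can be
  strengthened to the highly connected relation whenever cardinal arithmetic permits,
  and we extend it to singular cardinals. In particular, under the Proper Forcing
  Axiom, $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$ holds if and only if
  $\cf(\nu) > \aleph_2$. We also show that a weakly compact cardinal suffices to
  obtain the two-color version of this relation at $2^{\aleph_0} = \aleph_2$. Both
  the large cardinal and the value of the continuum are optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Ramsey theorems in which the monochromatic subgraph need not be
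complete, but must be hard to disconnect. In the notation of Erd\H{o}s and Rado,
$\nu \rightarrow (\mu)^2_\lambda$ says that each coloring of the edges of the complete
graph on $\nu$ with $\lambda$ colors is constant on a complete subgraph with $\mu$
vertices. For uncountable $\nu$, already $\nu \rightarrow (\nu)^2_2$ characterizes weak
compactness. The following relaxation can hold at much smaller cardinals.

\begin{definition}[Bergfalk-Hru\v{s}\'{a}k-Shelah \cite{bhs}, Lambie-Hanson \cite{lh}]
  A graph $(X,E)$ is \emph{highly connected} if deleting fewer than $|X|$ vertices
  always leaves a connected graph. We write
  \[
    \nu \rightarrow_{hc} [\mu]^2_{\lambda,k}
  \]
  if each $c:[\nu]^2 \rightarrow \lambda$ takes at most $k$ values on the edges of
  some highly connected graph $(X,E)$ with $X \in [\nu]^\mu$. The case $k=1$ is
  written $\nu \rightarrow_{hc} (\mu)^2_\lambda$.
\end{definition}

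A further relaxation allows the connecting paths to leave the set $X$.

\begin{definition}[Bergfalk \cite{bergfalk}]
  We write $\nu \rightarrow_{wc} (\mu)^2_\lambda$ if for each
  $c:[\nu]^2 \rightarrow \lambda$ there are $X \in [\nu]^\mu$ and $i<\lambda$ such
  that any $\alpha<\beta$ in $X$ are joined by a path in $\nu \setminus \alpha$ all of
  whose edges have color $i$.
\end{definition}

The relation $\rightarrow_{hc}$ implies $\rightarrow_{wc}$, and the converse can fail
\cite{bergfalk}. Indeed, only the former is subject to the following restriction
\cite[Proposition 8 and Lemma 9]{bhs}: for infinite $\lambda$ and $\nu$,
\begin{equation} \label{zfc_bound}
  \cf(\nu) \leq 2^\lambda \quad \Longrightarrow \quad
  \nu \not\rightarrow_{hc} (\nu)^2_\lambda.
\end{equation}

Our starting point is a pair of theorems of Lambie-Hanson. The first uses a guessing
model principle $(T_\theta)$, recalled in Section \ref{positive_sec}, whose instance
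$(T_{\aleph_0})$ follows from the Proper Forcing Axiom ($\mathsf{PFA}$) by work of
Viale and Wei\ss\ \cite{viale_weiss}.

\begin{theorem}[{Lambie-Hanson \cite[Theorem 2.5]{lh}}] \label{lh_guessing}
  The principle $(T_\theta)$ implies $\nu \rightarrow_{wc} (\nu)^2_\lambda$ whenever
  $\lambda \leq \theta$ and $\nu > \theta^+$ is regular.
\end{theorem}

\begin{theorem}[{Lambie-Hanson \cite[Theorem 4.1]{lh}}] \label{lh_cohen}
  Adding weakly compact many Cohen subsets to a smaller regular cardinal $\lambda$
  forces $2^\lambda \rightarrow_{hc} [2^\lambda]^2_{\sigma,2}$ for all
  $\sigma < 2^\lambda$.
\end{theorem}

In the model of Theorem \ref{lh_cohen}, $2^\lambda$ is weakly inaccessible. Highly
connected relations at small cardinals were subsequently obtained by collapsing large
cardinals.

\begin{theorem}[Hru\v{s}\'{a}k-Shelah-Zhang \cite{hsz}] \label{hsz_thm}
  Relative to large cardinals, it is consistent that
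  $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$ for all regular $\nu \geq \aleph_2$.
  Relative to a measurable cardinal,
  $\aleph_2 \rightarrow_{hc} [\aleph_2]^2_{\aleph_0,2}$ is consistent with the failure
  of $\mathsf{CH}$.
\end{theorem}

Most recently, Li \cite{li} showed that the L\'{e}vy collapse of a weakly compact
cardinal to $\aleph_2$ forces $\aleph_2 \rightarrow_{hc} (\aleph_2)^2_{\aleph_0}$. That
model necessarily satisfies $\mathsf{CH}$. These results of \cite{hsz} and \cite{li}
rest on ideals or generic embeddings left behind by a collapse. As far as we know, no
instance of $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$ at an accessible cardinal has
been derived from a forcing axiom or from guessing models.

Here we strengthen both of Lambie-Hanson's theorems. Section \ref{positive_sec}
contains our main result, Theorem \ref{main_thm}: if $(T_\theta)$ holds and
$\aleph_0 \leq \lambda \leq \theta$, then
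\[
  \nu \rightarrow_{hc} (\nu)^2_\lambda \quad \text{whenever }
  \cf(\nu) > \max(\theta^+, 2^\lambda).
\]
Thus $\rightarrow_{wc}$ can be replaced by $\rightarrow_{hc}$ in every case of Theorem
\ref{lh_guessing} that is not excluded by \eqref{zfc_bound}, and $\nu$ may be singular.
For example, $\mathsf{PFA}$ implies $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$ for
$\nu = \aleph_3$, $\aleph_{\omega+1}$, and $\aleph_{\omega_3}$. In Section
\ref{negative_sec}, we show in $\mathrm{ZFC}$ that
$\nu \rightarrow_{hc} [\nu]^2_{\aleph_0,k}$ fails for all finite $k$ when $\cf(\nu)$ is
at most the bounding number $\mathfrak{b}$. Consequently, $\mathsf{PFA}$ decides this
relation for every infinite $\nu$ and every finite $k$. In Section \ref{forcing_sec},
we extend Theorem \ref{lh_cohen} to models in which $2^\lambda$ is the successor of a
regular cardinal, with no increase in the large cardinal hypothesis. In particular, the
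measurable cardinal in Theorem \ref{hsz_thm} can be reduced to a weakly compact
cardinal, which gives an equiconsistency. Section \ref{questions_sec} lists some
questions.

\subsection*{Notation and conventions}
The letter $\nu$ always denotes an infinite cardinal, and a subset of $\nu$ is
\emph{small} if its cardinality is less than $\nu$. A union of fewer than $\cf(\nu)$
small sets is small. The length of a sequence $t$ is $\lh(t)$, and two sequences are
\emph{comparable} if one extends the other. Stationarity in
$\mc{P}_\kappa(H(\chi))$ is meant in the sense of Jech. We use the pressing down lemma
for such sets: if $f(N) \in N$ for all $N$ in a stationary set, then $f$ is constant on
a stationary subset. A forcing is \emph{$\mu$-closed} if descending sequences of length
less than $\mu$ have lower bounds. For standard facts on forcing and elementary
embeddings, see \cite{cummings} and \cite{jech}.

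\section{Guessing models and positive results} \label{positive_sec}

In this section we prove the main theorem. We first recall its hypothesis, which is
based on \cite{viale} and \cite{viale_weiss}.

\begin{definition}
  Let $\theta$ and $\chi > \theta^+$ be infinite regular cardinals, and let
  $M \prec H(\chi)$. A subset $d$ of an element of $M$ is
  \emph{$(\theta^+,M)$-approximated} if $d \cap z \in M$ for all $z \in M$ with
  $|z| \leq \theta$. The model $M$ is \emph{$\theta^+$-guessing} if for each such $d$
  there is $e \in M$ with $e \cap M = d \cap M$.

  Let $\mc{G}_\theta(\chi)$ be the set of $\theta^+$-guessing $M \prec H(\chi)$ such
  that $\theta \in M$, $|M| = \theta^+$, and ${}^{<\theta}M \subseteq M$. The principle
  $(T_\theta)$ says that $\mc{G}_\theta(\chi)$ is stationary in
  $\mc{P}_{\theta^{++}}(H(\chi))$ for arbitrarily large regular $\chi$.
\end{definition}

If $M \in \mc{G}_\theta(\chi)$, then $\theta \subseteq M$, so each $z \in M$ with
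$|z| \leq \theta$ is a subset of $M$. The following covering property is due to Krueger
\cite[Theorems 1.4 and 3.3]{krueger}. We include his argument in the form that we need.

\begin{lemma} \label{covering_lemma}
  Let $M \in \mc{G}_\theta(\chi)$, and let $W \in M$ satisfy
  ${}^{<\theta}W \in H(\chi)$. If $x \subseteq W \cap M$ and $|x| \leq \theta$, then
  there is $z \in M$ with $x \subseteq z \subseteq W$ and $|z| = |x|$.
\end{lemma}

\begin{proof}
  If $|x| < \theta$, take $z = x$. Otherwise, fix a bijection $g:\theta \rightarrow x$
  and let $d = \{g \restriction \xi \mid \xi < \theta\}$, a subset of
  $M \cap {}^{<\theta}W$. It suffices to find $y \in M$ with
  $|y| = |y \cap d| = \theta$, since we can then let $z$ be the union of the ranges of
  the members of $y \cap {}^{<\theta}W$. If there is no such $y$, then $d$ is
  $(\theta^+,M)$-approximated, so $d = e \cap M$ for some $e \in M$. By elementarity,
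  $e$ is a chain in ${}^{<\theta}W$. Hence $|e| \leq \theta$, and $y = e$ works after
  all.
\end{proof}

To pass from well-connected sets to highly connected graphs, we must keep the
connecting paths inside the set being constructed. We do this indirectly. A graph with
no large highly connected subgraph can be cut repeatedly along small sets until only
small pieces remain, and we apply guessing to the resulting tree of pieces.
Decomposition along small separators is a familiar device in infinite graph theory (see,
e.g., \cite{rst}). We use the following version.

\begin{definition}
  Let $\mc{T} = {}^{\leq \nu^+}2$. A \emph{dissection} of a graph $G = (\nu,E)$ is a
  family $\vec{X} = \langle X_t \mid t \in \mc{T} \rangle$ such that
  \begin{enumerate}
    \item[(D1)] $X_\emptyset = \nu$, and
    $X_t = \bigcap_{\eta < \lh(t)} X_{t \restriction \eta}$ if $\lh(t)$ is a limit
    ordinal;
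    \item[(D2)] if $\lh(t) < \nu^+$, then $X_t = X_{t^\frown 0} \cup X_{t^\frown 1}$
    and $X_{t^\frown 0} \cap X_{t^\frown 1}$ is small;
    \item[(D3)] if $\lh(t) < \nu^+$, then each edge contained in $X_t$ is contained in
    $X_{t^\frown 0}$ or in $X_{t^\frown 1}$;
    \item[(D4)] if $\lh(t) = \nu^+$, then $X_t$ is small.
  \end{enumerate}
\end{definition}

Note that $X_t \subseteq X_s$ when $s \subseteq t$, and that $X_s \cap X_t$ is small
when $s$ and $t$ are incomparable.

\begin{lemma} \label{dissection_lemma}
  A graph on $\nu$ with no highly connected subgraph of size $\nu$ has a dissection.
\end{lemma}

\begin{proof}
  Define $X_t$ by recursion on $\lh(t)$, following (D1) at $0$ and at limits. If $X_t$
  is small, let $X_{t^\frown 0} = X_{t^\frown 1} = X_t$. Otherwise, the graph induced
  on $X_t$ is not highly connected, so there are a small $Y \subseteq X_t$ and a
  partition of $X_t \setminus Y$ into nonempty sets $Z_0$ and $Z_1$ with no edge
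  between them. Let $X_{t^\frown \ell} = Y \cup Z_\ell$ for $\ell < 2$. This gives
  (D2) and (D3). If (D4) failed for $t$, then
  $\langle X_{t \restriction \eta} \mid \eta < \nu^+ \rangle$ would be a strictly
  decreasing sequence of subsets of $\nu$, which is impossible.
\end{proof}

\begin{definition}
  Let $\vec{X}$ be a dissection, let $\chi > 2^{\nu^+}$ be regular, and let
  $\vec{X} \in N \prec H(\chi)$. A vertex $\beta < \nu$ is \emph{remote from $N$} if it
  belongs to no small set in $N$. The \emph{trace} of such a $\beta$ on $N$ is
  \[
    p = \{t \in \mc{T} \cap N \mid \beta \in X_t\}.
  \]
  The \emph{height} of $p$ is the least ordinal $\gamma \in N$ that is not the length
  of a member of $p$. A \emph{limit} of $p$ is a sequence $b \in \mc{T} \cap N$ of
  length $\gamma$ that extends every member of $p$.
\end{definition}

Remote vertices exist whenever $|N| < \cf(\nu)$, and they never belong to $N$. We
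stress that a limit is required to be an element of $N$.

\begin{lemma} \label{trace_lemma}
  Let $\vec{X}$ be a dissection of $G$, and let $N$, $\beta$, $p$, and $\gamma$ be as
  above.
  \begin{enumerate}
    \item $p$ is a chain, $\gamma \leq \nu^+$ is a limit ordinal, and
    $\{\lh(t) \mid t \in p\} = N \cap \gamma$.
    \item If $\alpha \in N$ is a neighbor of $\beta$ in $G$, then $\alpha \in X_t$ for
    all $t \in p$.
    \item If $b$ is a limit of $p$, then $\beta \notin X_b$, but $X_b$ contains every
    neighbor of $\beta$ that lies in $N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) If $s,t \in p$ were incomparable, then $X_s \cap X_t$ would be a small set in $N$
  containing $\beta$. Similarly, by (D4), no member of $p$ has length $\nu^+$. We have
  $\emptyset \in p$, and by (D2) each member of $p$ has an immediate successor in $p$.
  Finally, if $t \in p$ and $\eta \in N \cap \lh(t)$, then
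  $t \restriction \eta \in p$. Together these facts give (1).

  (2) Suppose that $t \in p$ and $\alpha \notin X_t$. The least $\eta$ with
  $\alpha \notin X_{t \restriction \eta}$ belongs to $N$ and is a successor ordinal, by
  (D1). Write $t \restriction \eta = s^\frown \ell$. The edge $\{\alpha,\beta\}$ is
  contained in $X_s$ but not in $X_{s^\frown \ell}$, so by (D3) it is contained in
  $X_{s^\frown (1-\ell)}$. Then $\beta$ lies in the small set
  $X_{s^\frown 0} \cap X_{s^\frown 1} \in N$, a contradiction.

  (3) Since $b \in N \setminus p$, we have $\beta \notin X_b$. If $\alpha \in N$ is a
  neighbor of $\beta$, then (1) and (2) give $\alpha \in X_{b \restriction \eta}$ for
  all $\eta \in N \cap \gamma$. By elementarity, this holds for all $\eta < \gamma$, so
  $\alpha \in X_b$.
\end{proof}

We can now prove the main theorem. Guessing is used only in Claim
\ref{guessing_claim}, which adapts Lambie-Hanson's method of finding branches through
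narrow systems \cite[\S 10]{narrow}. A single branch would not suffice here, and the
claim produces a family of at most $\lambda$ branches with a covering property.

\begin{theorem} \label{main_thm}
  Let $\theta$ be an infinite regular cardinal such that $(T_\theta)$ holds. If
  $\aleph_0 \leq \lambda \leq \theta$ and $\cf(\nu) > \max(\theta^+, 2^\lambda)$, then
  \[
    \nu \rightarrow_{hc} (\nu)^2_\lambda.
  \]
\end{theorem}

\begin{proof}
  Let $\kappa = \max(\theta^+, 2^\lambda)$. Then $\kappa^\lambda = \kappa$. This is
  clear if $\lambda = \theta$. If $\lambda < \theta$, then $(T_\theta)$ provides a set
  of size $\theta^+$ closed under $\lambda$-sequences, so
  $(\theta^+)^\lambda = \theta^+ = \kappa$.

  Suppose that $c:[\nu]^2 \rightarrow \lambda$ is a counterexample. For each
  $i < \lambda$, Lemma \ref{dissection_lemma} gives a dissection
  $\vec{X}^i = \langle X^i_t \mid t \in \mc{T} \rangle$ of the graph
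  $(\nu, c^{-1}(i))$. Fix a regular $\chi > 2^{\nu^+}$ for which $\mc{G}_\theta(\chi)$
  is stationary. Let $\mc{S}_0$ be the set of $N \prec H(\chi)$ such that
  \begin{itemize}
    \item $|N| = \kappa$ and $\kappa + 1 \subseteq N$;
    \item ${}^\lambda N \subseteq N$; and
    \item $\langle \vec{X}^i \mid i < \lambda \rangle \in N$.
  \end{itemize}
  Since $\kappa^\lambda = \kappa$, the set $\mc{S}_0$ is stationary in
  $\mc{P}_{\kappa^+}(H(\chi))$.

  For each $N \in \mc{S}_0$, choose $\beta_N$ remote from $N$. Let $p^i_N$ be its trace
  on $N$ with respect to $\vec{X}^i$, and let $\gamma^i_N$ be the height of this trace.
  Let $a_N$ be the set of $i < \lambda$ for which $p^i_N$ has no limit. For
  $i \in \lambda \setminus a_N$, let $b^i_N$ be a limit of $p^i_N$, and put
  \[
    Z_N = \nu \setminus \bigcup_{i \in \lambda \setminus a_N} X^i_{b^i_N}.
  \]
  As $N$ is closed under $\lambda$-sequences, it contains $a_N$, $Z_N$, and
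  $\langle \gamma^i_N \mid i < \lambda \rangle$. By pressing down, these objects have
  constant values $a$, $Z$, and $\langle \gamma_i \mid i < \lambda \rangle$ on a
  stationary set $\mc{S}_1 \subseteq \mc{S}_0$. By Lemma \ref{trace_lemma}(3), each
  $N \in \mc{S}_1$ satisfies
  \begin{equation} \label{color_eq}
    \beta_N \in Z \quad \text{and} \quad c(\alpha, \beta_N) \in a
    \text{ for all } \alpha \in Z \cap N.
  \end{equation}

  For $N \in \mc{S}_1$, let $P_N = \prod_{i \in a} p^i_N$, and note that
  $P_N \subseteq N$. Call $\vec{t} = \langle t_i \mid i \in a \rangle$ \emph{rare} if
  $\{N \in \mc{S}_1 \mid \vec{t} \in P_N\}$ is nonstationary. By pressing down again,
  the set of $N \in \mc{S}_1$ for which $P_N$ has a rare element is nonstationary.
  Remove these $N$ from $\mc{S}_1$, call the result $\mc{S}$, and let
  $\mc{F} = \bigcup_{N \in \mc{S}} P_N$. Then $\mc{S}$ is stationary, and we have the
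  following.
  \begin{itemize}
    \item[$(*)$] For all $\vec{t} \in \mc{F}$ and $w \in H(\chi)$, there is
    $N \in \mc{S}$ with $\vec{t} \in P_N$ and $w \in N$.
  \end{itemize}

  \begin{claim} \label{comparable_claim}
    For all $\vec{s}, \vec{t} \in \mc{F}$, there is $i \in a$ such that $s_i$ and $t_i$
    are comparable.
  \end{claim}

  \begin{proof}
    Using $(*)$ twice, choose $N \in \mc{S}$ with $\vec{s} \in P_N$ and
    $\vec{t} \in N$, and then $N' \in \mc{S}$ with $\vec{t} \in P_{N'}$ and
    $\beta_N \in N'$. By \eqref{color_eq}, $\beta_N \in Z \cap N'$, so the color
    $i = c(\beta_N, \beta_{N'})$ is in $a$. Lemma \ref{trace_lemma}(2), applied to
    $N'$, gives $\beta_N \in X^i_{t_i}$. Since $t_i \in N$, it follows that $t_i$
    belongs to the chain $p^i_N$, as does $s_i$.
  \end{proof}

  Let $a^* = \{i \in a \mid \cf(\gamma_i) > \kappa\}$. We next show that the other
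  colors can be ignored.

  \begin{claim} \label{cofinality_claim}
    For all $\vec{s}, \vec{t} \in \mc{F}$, there is $i \in a^*$ such that $s_i$ and
    $t_i$ are comparable.
  \end{claim}

  \begin{proof}
    Choose $N \in \mc{S}$ with $\vec{s} \in P_N$. If $i \in a \setminus a^*$, then
    $N \cap \gamma_i$ is cofinal in $\gamma_i$, because $\gamma_i \in N$ and
    $\kappa \subseteq N$. Hence $u_i = \bigcup p^i_N$ is an element of $\mc{T}$ of
    length $\gamma_i$. By $(*)$, choose $N' \in \mc{S}$ with $\vec{t} \in P_{N'}$ and
    $\langle u_i \mid i \in a \setminus a^* \rangle \in N'$.

    Let $i \in a \setminus a^*$. Since $p^i_{N'}$ has height $\gamma_i$ and has no
    limit, there is $t'_i \in p^i_{N'}$ with $t'_i \not\subseteq u_i$. Choose
    $s'_i \in p^i_N$ at least as long as $t'_i$. Then $s'_i$ and $t'_i$ are
    incomparable. For $i \in a^*$, let $s'_i = s_i$ and $t'_i = t_i$. Claim
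    \ref{comparable_claim} applies to $\langle s'_i \mid i \in a \rangle \in P_N$ and
    $\langle t'_i \mid i \in a \rangle \in P_{N'}$, and the color that it provides must
    lie in $a^*$.
  \end{proof}

  \begin{claim} \label{guessing_claim}
    There are a set $B \subseteq \mc{T}$ with $|B| \leq \lambda$ and ordinals
    $\epsilon_i < \gamma_i$, for $i \in a^*$, with the following property. If
    $\vec{s} \in \mc{F}$ and $\lh(s_i) \geq \epsilon_i$ for all $i \in a^*$, then there
    are $i \in a^*$ and $b \in B$ such that $\lh(b) = \gamma_i$ and $s_i \subseteq b$.
  \end{claim}

  \begin{proof}
    Since $\mc{F} \subseteq {}^a\mc{T}$, we have $\mc{F} \in H(\chi)$. Fix
    $M \in \mc{G}_\theta(\chi)$ containing $\nu$, $\mc{T}$, $\mc{F}$, $a^*$, and
    $\langle \gamma_i \mid i < \lambda \rangle$. For $i \in a^*$, let
    $\delta_i = \sup(M \cap \gamma_i)$. As $|M| \leq \kappa < \cf(\gamma_i)$, we have
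    $\delta_i < \gamma_i$. Some $N \in \mc{S}$ contains
    $\langle \delta_i \mid i \in a^* \rangle$, so Lemma \ref{trace_lemma}(1) yields
    $\vec{t} \in \mc{F}$ with $\lh(t_i) = \delta_i$ for all $i \in a^*$.

    Call $i \in a^*$ \emph{good} if $t_i \restriction \eta \in M$ for all
    $\eta \in M \cap \gamma_i$. If $i$ is not good, fix $\eta_i \in M \cap \gamma_i$
    with $t_i \restriction \eta_i \notin M$.

    Suppose that $i$ is good, and regard $t_i$ as a subset of $\gamma_i \times 2$. If
    $z \in M$ and $|z| \leq \theta$, then by elementarity there is
    $\eta \in M \cap \gamma_i$ with $z \cap (\gamma_i \times 2) \subseteq \eta \times 2$.
    Thus $t_i \cap z = (t_i \restriction \eta) \cap z \in M$. This shows that $t_i$ is
    $(\theta^+,M)$-approximated, so there is $b_i \in M$ with
    $b_i \cap M = t_i \cap M$. By elementarity, $b_i$ is a function from $\gamma_i$ to
    $2$.

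    By Lemma \ref{covering_lemma}, there are $B \subseteq \mc{T}$ and
    $D \subseteq \nu^+$, both in $M$ and of size at most $\lambda$, such that $B$
    contains all of the $b_i$ and $D$ contains all of the $\eta_i$. For $i \in a^*$,
    let $\epsilon_i = \sup(D \cap \gamma_i) < \gamma_i$. The sequence
    $\langle \epsilon_i \mid i \in a^* \rangle$ is in $M$, so by elementarity it is
    enough to verify the stated property for $\vec{s} \in \mc{F} \cap M$.

    Given such an $\vec{s}$ with $\lh(s_i) \geq \epsilon_i$ for all $i \in a^*$, use
    Claim \ref{cofinality_claim} to find $i \in a^*$ with $s_i$ and $t_i$ comparable.
    Since $\lh(s_i) \in M \cap \gamma_i$, we have $s_i \subseteq t_i$. If $i$ were not
    good, we would have $\eta_i \leq \epsilon_i \leq \lh(s_i)$ and hence
    $t_i \restriction \eta_i = s_i \restriction \eta_i \in M$. So $i$ is good. Then
    $s_i \cap M \subseteq t_i \cap M \subseteq b_i$, and elementarity gives
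    $s_i \subseteq b_i$.
  \end{proof}

  To finish, choose $N \in \mc{S}$ containing $B$ and
  $\langle \epsilon_i \mid i \in a^* \rangle$. Then $B \subseteq N$. Let $i \in a^*$.
  Since $p^i_N$ has no limit, for each $b \in B$ of length $\gamma_i$ there is
  $u_{i,b} \in p^i_N$ with $u_{i,b} \not\subseteq b$. The supremum of $\epsilon_i$ and
  the lengths of these $u_{i,b}$ lies in $N \cap \gamma_i$, because
  ${}^\lambda N \subseteq N$ and $\cf(\gamma_i) > \lambda$. Let $s_i$ be the member of
  $p^i_N$ of this length. It extends each $u_{i,b}$, so it is not extended by any
  $b \in B$ of length $\gamma_i$. Setting $s_i = \emptyset$ for $i \in a \setminus a^*$,
  we obtain $\vec{s} \in P_N \subseteq \mc{F}$ contradicting Claim
  \ref{guessing_claim}.
\end{proof}

Together with \eqref{zfc_bound}, this gives an exact criterion.

\begin{corollary} \label{criterion_cor}
  If $(T_\theta)$ holds, then $\nu \rightarrow_{hc} (\nu)^2_\theta$ if and only if
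  $\cf(\nu) > 2^\theta$.
\end{corollary}

\section{Increasing paths and negative results} \label{negative_sec}

In view of Theorem \ref{lh_cohen}, one might expect $\mathsf{PFA}$ to give the
two-color relation at $\aleph_2$, where Theorem \ref{main_thm} does not apply. In this
section we show that it does not, and we identify the obstruction.

\begin{definition}
  Let $\mu$ and $\lambda$ be infinite cardinals, and let $0 < k < \omega$. We write
  $\IP(\mu,\lambda,k)$ if for each $d:[\mu]^2 \rightarrow \lambda$ there are
  $\xi_0 < \xi_1 < \cdots$ in $\mu$ such that
  $\{d(\xi_n, \xi_{n+1}) \mid n < \omega\}$ has at most $k$ elements.
\end{definition}

The next lemma isolates the idea behind the proof of \eqref{zfc_bound} in \cite{bhs}.

\begin{lemma} \label{path_lemma}
  If $\nu \rightarrow_{hc} [\nu]^2_{\lambda,k}$, then $\IP(\cf(\nu),\lambda,k)$ holds.
\end{lemma}

\begin{proof}
  Fix $h:\nu \rightarrow \cf(\nu)$ such that $\{\alpha \mid h(\alpha) \leq \xi\}$ is
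  small for each $\xi < \cf(\nu)$. Given $d:[\cf(\nu)]^2 \rightarrow \lambda$, let
  $c(\alpha,\beta) = d(h(\alpha),h(\beta))$ if $h(\alpha) \neq h(\beta)$, and let
  $c(\alpha,\beta) = 0$ otherwise. Take a highly connected graph of size $\nu$ on whose
  edges $c$ has at most $k$ values. Each of its vertices has $\nu$ neighbors, since
  deleting the neighbors of a vertex isolates it. Hence it contains an infinite path
  along which $h$ is strictly increasing, and the image of this path under $h$ is as
  required.
\end{proof}

Write $f <^* g$ if $f(n) < g(n)$ for all but finitely many $n$. Recall that
$\mathfrak{b}$ is the least size of a $<^*$-unbounded subset of ${}^\omega\omega$.

\begin{theorem} \label{b_thm}
  If $\cf(\nu) \leq \mathfrak{b}$, then $\nu \not\rightarrow_{hc} [\nu]^2_{\aleph_0,k}$
  for all $0 < k < \omega$.
\end{theorem}

\begin{proof}
  Let $\mu = \cf(\nu)$, and fix a $<^*$-increasing sequence
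  $\langle g_\xi \mid \xi < \mu \rangle$ in ${}^\omega\omega$. We convert it into a
  decreasing sequence in a standard way. Let
  \[
    A_\xi = \{(m,\ell) \in \omega \times \omega \mid \ell \geq g_\xi(m)\}
    \quad \text{and} \quad f_\xi(n) = |A_\xi \cap (n \times n)|.
  \]
  If $\xi < \zeta$, then $A_\zeta \setminus A_\xi$ is finite and
  $A_\xi \setminus A_\zeta$ is infinite, so $f_\zeta <^* f_\xi$. Let $d(\xi,\zeta)$ be
  the least $m$ such that $f_\zeta(n) < f_\xi(n)$ for all $n \geq m$. If
  $\xi_0 < \xi_1 < \cdots$ and $d(\xi_n,\xi_{n+1}) \leq m$ for all $n$, then
  $\langle f_{\xi_n}(m) \mid n < \omega \rangle$ is strictly decreasing, which is
  impossible. Thus $\IP(\mu,\aleph_0,k)$ fails for all $k$, and Lemma \ref{path_lemma}
  applies.
\end{proof}

Since $\mathsf{PFA}$ implies both $(T_{\aleph_0})$ and
$\mathfrak{b} = 2^{\aleph_0} = \aleph_2$, we obtain the following.

\begin{corollary}
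  Assume $\mathsf{PFA}$. For every infinite cardinal $\nu$ and every $0 < k < \omega$,
  \[
    \nu \rightarrow_{hc} (\nu)^2_{\aleph_0} \quad \Longleftrightarrow \quad
    \nu \rightarrow_{hc} [\nu]^2_{\aleph_0,k} \quad \Longleftrightarrow \quad
    \cf(\nu) > \aleph_2.
  \]
\end{corollary}

In the presence of guessing models, the absence of increasing paths is the only possible
obstruction at $\theta^{++}$, whatever the value of $2^\theta$.

\begin{theorem} \label{step_thm}
  Assume $(T_\theta)$, and let $0 < k < \omega$. The following are equivalent.
  \begin{enumerate}
    \item $\nu \rightarrow_{hc} [\nu]^2_{\theta,k}$ for every $\nu$ with
    $\cf(\nu) > \theta^+$.
    \item $\theta^{++} \rightarrow_{hc} [\theta^{++}]^2_{\theta,k}$.
    \item $\IP(\theta^{++},\theta,k)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma \ref{path_lemma}, only $(3) \Rightarrow (1)$ needs proof. Suppose that
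  $\cf(\nu) > \theta^+$ and that $c$ witnesses
  $\nu \not\rightarrow_{hc} [\nu]^2_{\theta,k}$. For each $\Lambda \in [\theta]^k$, fix
  a dissection $\vec{X}^\Lambda$ of $G_\Lambda = (\nu, c^{-1}[\Lambda])$. Fix a regular
  $\chi > 2^{\nu^+}$ with $\mc{G}_\theta(\chi)$ stationary. For each
  $M \in \mc{G}_\theta(\chi)$ containing
  $\langle \vec{X}^\Lambda \mid \Lambda \in [\theta]^k \rangle$, choose $\beta_M$ remote
  from $M$, and let $p^\Lambda_M$ be its trace with respect to $\vec{X}^\Lambda$.

  \begin{claim}
    For each such $M$ and each $\Lambda$, either some small set in $M$ contains all
    $G_\Lambda$-neighbors of $\beta_M$ that lie in $M$, or $p^\Lambda_M$ has a limit.
  \end{claim}

  \begin{proof}
    Assume that the first alternative fails, and write $p = p^\Lambda_M$. Let
    $z \in M$ be a subset of $\mc{T}$ of size at most $\theta$. The union $Y$ of the
    sets $X^\Lambda_s \cap X^\Lambda_t$, for incomparable $s,t \in z$, is a small set in
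    $M$. So $\beta_M$ has a neighbor $\alpha \in M \setminus Y$. Then
    $w = \{t \in z \mid \alpha \in X^\Lambda_t\}$ is a well-ordered chain, $w \in M$,
    and $w \subseteq M$. By Lemma \ref{trace_lemma}(2), $p \cap z$ is a subset of $w$,
    and it is clearly an initial segment of $w$. Hence $p \cap z \in M$.

    Thus $p$ is $(\theta^+,M)$-approximated, and $p = e \cap M$ for some $e \in M$. By
    elementarity, $e$ is a chain in $\mc{T}$ whose set of lengths is the height of $p$.
    So $\bigcup e$ is a limit of $p$.
  \end{proof}

  For each $M$ and $\Lambda$, choose a witness to the claim, that is, a small set or a
  limit. By Lemma \ref{covering_lemma}, the witnesses chosen for $M$ all belong to some
  $z_M \in M$ of size at most $\theta$. By pressing down, $z_M$ has a constant value $z$
  on a stationary set. From this set, recursively choose
  $\langle M_\zeta \mid \zeta < \theta^{++} \rangle$ so that
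  $\beta_{M_\xi} \in M_\zeta$ for all $\xi < \zeta$. Let
  $d(\xi,\zeta) = c(\beta_{M_\xi}, \beta_{M_\zeta})$.

  Suppose that $\xi < \zeta$ and $d(\xi,\zeta) \in \Lambda$. The witness for $M_\zeta$
  and $\Lambda$ belongs to $z$, and hence to $M_\xi$. It cannot be a witness to the
  first alternative, since it would then be a small set in $M_\xi$ containing
  $\beta_{M_\xi}$. So it is a limit $b$ of $p^\Lambda_{M_\zeta}$. By Lemma
  \ref{trace_lemma}(3), $\beta_{M_\xi} \in X^\Lambda_b$, and so
  $b \in p^\Lambda_{M_\xi}$. Therefore $p^\Lambda_{M_\zeta}$ has smaller height than
  $p^\Lambda_{M_\xi}$. It follows that no infinite increasing path has all of its
  $d$-colors in one $\Lambda$, so (3) fails.
\end{proof}

\section{A sharp positive result at a small continuum} \label{forcing_sec}

We now turn to Theorem \ref{lh_cohen}. By Theorem \ref{b_thm}, the relation
$2^{\aleph_0} \rightarrow_{hc} [2^{\aleph_0}]^2_{\aleph_0,2}$ requires
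$2^{\aleph_0} \geq \aleph_2$. We show that this least value can be reached from a weakly
compact cardinal. The proof adapts the frequent pairs of \cite[\S\S 3--5]{hsz} to an
ideal of the kind studied in \cite{gjm}. As in Li's treatment of the L\'{e}vy collapse
\cite{li}, measurability is avoided by working with an embedding of a model of size
$\kappa$.

For a set $I$, let $\Add(\lambda,I)$ be the set of partial functions from $I$ to $2$ of
size less than $\lambda$, ordered by reverse inclusion.

\begin{theorem} \label{forcing_thm}
  Let $\lambda < \mu < \kappa$ be infinite regular cardinals with
  $\lambda^{<\lambda} = \lambda$, let $\rho \geq \kappa$ satisfy $\rho^\lambda = \rho$,
  and let $\bb{P} = \Coll(\mu,{<}\kappa) \times \Add(\lambda,\rho)$.
  \begin{enumerate}
    \item If $\kappa$ is weakly compact, then $\bb{P}$ forces that $\kappa = \mu^+$,
    $2^\lambda = \rho$, and
    \[
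      \mu^+ \rightarrow_{hc} [\mu^+]^2_{\sigma,2} \quad \text{for all } \sigma < \mu.
    \]
    \item If $\kappa$ is strongly compact, then $\bb{P}$ also forces
    $\nu \rightarrow_{hc} [\nu]^2_{\sigma,2}$ for all $\sigma < \mu$ and all $\nu$ with
    $\cf(\nu) > \mu$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Standard arguments show that $\bb{P}$ is $\kappa$-c.c., preserves cardinals up to
  $\mu$, and forces $\kappa = \mu^+$ and $2^\lambda = \rho$. We prove the two partition
  relations together, setting $\nu = \kappa$ in case (1). Let $G$ be $\bb{P}$-generic,
  let $\sigma < \mu$, let $c:[\nu]^2 \rightarrow \sigma$ be in $V[G]$, and let
  $\dot{c}$ be a nice name for $c$. Write
  $\Gamma_i(\alpha) = \{\beta \in \nu \setminus \{\alpha\} \mid c(\alpha,\beta) = i\}$.

  In case (1), we may assume that $\rho = \kappa$. Indeed, $\dot{c}$ involves at most
  $\kappa$ of the Cohen coordinates. Moreover, a graph on an unbounded set
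  $X \subseteq \kappa$ is highly connected if and only if each tail of $X$ is connected
  and each vertex has unboundedly many neighbors. This remains true in any extension in
  which $\kappa$ is regular.

  In $V$, fix an elementary embedding $j:W \rightarrow W^*$ between transitive models of
  $\mathrm{ZFC}^-$ and an ordinal $\delta < j(\nu)$ such that
  \begin{itemize}
    \item $\nu, \bb{P}, \dot{c} \in W$, and $j \restriction \kappa$ is the identity;
    \item $W$ and $W^*$ are closed under sequences of length less than $\kappa$;
    \item each element of $W^*$ is $j(f)(\delta)$ for some $f \in W$ with domain $\nu$;
    \item $U = \{Z \in \mc{P}(\nu) \cap W \mid \delta \in j(Z)\}$ contains the
    complement of each small set.
  \end{itemize}
  In case (1), the embedding characterization of weak compactness provides such a $j$
  with $|W| = \kappa$ and $\delta = \kappa$, after passing to the ultrapower by the
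  derived $W$-ultrafilter. In case (2), let $W = V$, let $j$ be the ultrapower by a
  uniform $\kappa$-complete ultrafilter on $\nu$, and let $\delta$ be represented by the
  identity. In both cases, $U$ is closed under intersections of fewer than $\kappa$
  sets.

  Let $\bb{R}$ be the part of $\Coll(\mu,{<}j(\kappa))$ supported on
  $[\kappa,j(\kappa))$, let $\bb{S} = \Add(\lambda, j(\rho) \setminus j[\rho])$, and let
  $\bb{Q} = \bb{R} \times \bb{S} \subseteq j(\bb{P})$. The map sending $(p,q)$ to the
  coordinatewise union of $j(p)$ and $q$ is an isomorphism from $\bb{P} \times \bb{Q}$
  onto $j(\bb{P})$. Hence, if $H$ is $\bb{Q}$-generic over $V[G]$ and $G^*$ is the image
  of $G \times H$, then $j$ lifts to $j_H:W[G] \rightarrow W^*[G^*]$.

  Work from now on in $V[G]$. Let $J$ be the ideal of subsets of $\nu$ that are disjoint
  from some member of $U$. Since $\bb{P}$ is $\kappa$-c.c., $J$ is $\kappa$-complete and
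  contains all small sets, and $W[G]$ is closed under sequences of length less than
  $\kappa$. Write $X \subseteq_J Y$ for $X \setminus Y \in J$. For each $q \in \bb{Q}$,
  choose $f_q \in W$ with $j(f_q)(\delta) = q$, and let
  $B_q = \{\alpha < \nu \mid f_q(\alpha) \in G\}$.

  \begin{claim} \label{ideal_claim}
    Let $q \in \bb{Q}$.
    \begin{enumerate}
      \item[(a)] $B_q \notin J$.
      \item[(b)] If $C \subseteq \bb{Q}$ is predense below $q$ and $|C| \leq \lambda$,
      then $B_q \subseteq_J \bigcup_{q' \in C} B_{q'}$. In particular, $q \leq q'$
      implies $B_q \subseteq_J B_{q'}$.
      \item[(c)] For each $\alpha < \nu$, there are $q' \leq q$ and $i < \sigma$ with
      $B_{q'} \subseteq_J \Gamma_i(\alpha)$.
    \end{enumerate}
  \end{claim}

  \begin{proof}
    We first check that a set $X \in \mc{P}(\nu) \cap W[G]$ is in $J$ if and only if
    $\bb{Q}$ forces $\delta \notin j_H(X)$. The forward direction is immediate. For the
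    converse, let $\dot{X} \in W$ be a name for $X$. By the product lemma, there is
    $p \in G$ such that $j(p) \Vdash_{j(\bb{P})} \delta \notin j(\dot{X})$. This
    statement is absolute between $V$ and $W^*$. So
    $\{\alpha < \nu \mid p \Vdash \alpha \notin \dot{X}\}$ is a member of $U$ disjoint
    from $X$.

    Now $\delta \in j_H(B_q)$ if and only if $q \in H$, which gives (a). It also gives
    (b), because the union in (b) belongs to $W[G]$ and $j_H$ commutes with unions of
    $\lambda$ sets. For (c), note that $\delta \neq j(\alpha)$ and $j(\sigma) = \sigma$,
    and choose $q' \leq q$ and $i < \sigma$ such that $q'$ forces
    $j_H(c)(j(\alpha),\delta) = i$.
  \end{proof}

  For $q \in \bb{Q}$ and $i < \sigma$, let
  \[
    A_i(q) = \{\alpha < \nu \mid B_{q'} \subseteq_J \Gamma_i(\alpha)
    \text{ for some } q' \leq q\}.
  \]
  This set shrinks as $q$ is extended. Say that $(q_0,q_1) \in \bb{Q}^2$ is
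  \emph{$i$-frequent} if $B_{q_0'} \cap A_i(q_1') \notin J$ for all $q_0' \leq q_0$ and
  $q_1' \leq q_1$. Extensions of $i$-frequent pairs are $i$-frequent.

  \begin{claim} \label{frequent_claim}
    Each element of $\bb{Q}^2$ has an extension that is $i$-frequent for some
    $i < \sigma$.
  \end{claim}

  \begin{proof}
    Suppose that $((r_0,s_0),(r_1,s_1))$ has no such extension. Then, for each
    $i < \sigma$, the set $D_i = \{(q,q') \mid B_q \cap A_i(q') \in J\}$ is open and is
    dense below this pair.

    We first find $(r_0^*,r_1^*) \leq (r_0,r_1)$ and sets $\mc{A}_i \subseteq \bb{S}^2$
    of size at most $\lambda$, each predense below $(s_0,s_1)$, such that
    \begin{equation} \label{antichain_eq}
      ((r_0^*,s),(r_1^*,s')) \in D_i \quad \text{for all } i < \sigma
      \text{ and } (s,s') \in \mc{A}_i.
    \end{equation}
    Let $K \ni (r_0,r_1)$ be $\bb{R}^2$-generic over $V[G]$. In $V$, the forcing
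    $\Coll(\mu,{<}\kappa) \times \bb{R}^2$ is $\mu$-closed and $\Add(\lambda,\rho)$ is
    $\mu$-c.c., so by Easton's lemma $K$ adds no sequences of length less than $\mu$ to
    $V[G]$. Also, $\bb{P} \times \bb{R}^2$ is $\lambda$-closed, so $\bb{S}^2$ is still
    $\lambda^+$-c.c.\ in $V[G][K]$. By genericity, the set of $(s,s')$ such that
    $((r,s),(r',s')) \in D_i$ for some $(r,r') \in K$ is dense below $(s_0,s_1)$. Choose
    a subset $\mc{A}_i$ of this set that has size at most $\lambda$ and is predense
    below $(s_0,s_1)$, and choose a witness $(r,r') \in K$ for each of its members. We
    have made fewer than $\mu$ choices, so $\langle \mc{A}_i \mid i < \sigma \rangle$
    and the set of witnesses lie in $V[G]$. Take $(r_0^*,r_1^*) \leq (r_0,r_1)$ forcing
    all of the witnesses into the generic filter. By separativity it extends each of
    them, and \eqref{antichain_eq} follows.

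    Return to $V[G]$. Let
    $I_i = \dom(s_1) \cup \bigcup\{\dom(s') \mid (s,s') \in \mc{A}_i\}$. There are at
    most $\lambda$ conditions $u \leq s_1$ with $\dom(u) \subseteq I_i$. For each such
    $u$, the set
    \[
      C_{i,u} = \{(r_0^*,s) \mid (s,s') \in \mc{A}_i \text{ for some } s'
      \text{ compatible with } u\}
    \]
    is predense below $(r_0^*,s_0)$. By Claim \ref{ideal_claim}, \eqref{antichain_eq},
    and the completeness of $J$, there is $\alpha \in B_{(r_0^*,s_0)}$ such that
    \begin{enumerate}
      \item[(i)] $\alpha \in \bigcup_{q \in C_{i,u}} B_q$ for all $i$ and $u$ as above;
      \item[(ii)] $\alpha \notin B_{(r_0^*,s)} \cap A_i(r_1^*,s')$ for all $i < \sigma$
      and $(s,s') \in \mc{A}_i$.
    \end{enumerate}
    By Claim \ref{ideal_claim}(c), fix $(r,v) \leq (r_1^*,s_1)$ and $i < \sigma$ with
    $B_{(r,v)} \subseteq_J \Gamma_i(\alpha)$. Applying (i) to $u = v \restriction I_i$,
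    we find $(s,s') \in \mc{A}_i$ such that $\alpha \in B_{(r_0^*,s)}$ and $s'$ is
    compatible with $u$, and hence with $v$. Then $(r, v \cup s')$ witnesses
    $\alpha \in A_i(r_1^*,s')$, contrary to (ii).
  \end{proof}

  Applying Claim \ref{frequent_claim} twice, we find $q_0,q_1 \in \bb{Q}$ and
  $i_0,i_1 < \sigma$ such that $(q_0,q_1)$ is $i_0$-frequent and $(q_1,q_0)$ is
  $i_1$-frequent. Let
  \[
    X_0 = A_{i_0}(q_1), \qquad X_1 = A_{i_1}(q_0), \qquad X = X_0 \cup X_1,
  \]
  and let $E$ consist of the pairs from $X$ of color $i_0$ or $i_1$. Neither $X_0$ nor
  $X_1$ is in $J$, so both have size $\nu$. To see that $(X,E)$ is highly connected, it
  is therefore enough to show that, for each small $Y$, any $\alpha \in X_0 \setminus Y$
  and $\beta \in X_1 \setminus Y$ are connected in $X \setminus Y$.

  Choose $q_1' \leq q_1$ and $q_0' \leq q_0$ with
  $B_{q_1'} \subseteq_J \Gamma_{i_0}(\alpha)$ and
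  $B_{q_0'} \subseteq_J \Gamma_{i_1}(\beta)$. Since
  $B_{q_0'} \cap A_{i_0}(q_1') \notin J$, there is
  \[
    \alpha' \in \bigl(A_{i_0}(q_1') \cap \Gamma_{i_1}(\beta)\bigr) \setminus Y.
  \]
  Then $\alpha' \in X_0$, and there is $q_1'' \leq q_1'$ with
  $B_{q_1''} \subseteq_J \Gamma_{i_0}(\alpha')$. Since $(q_1,q_0)$ is $i_1$-frequent,
  $B_{q_1''} \cap X_1 \notin J$, so there is
  \[
    \beta' \in \bigl(X_1 \cap \Gamma_{i_0}(\alpha) \cap \Gamma_{i_0}(\alpha')\bigr)
    \setminus Y.
  \]
  The edges $\{\alpha,\beta'\}$, $\{\beta',\alpha'\}$, and $\{\alpha',\beta\}$ belong to
  $E$ and connect $\alpha$ to $\beta$ in $X \setminus Y$.
\end{proof}

\begin{remark}
  Take $\lambda = \aleph_0$ and $\mu = \aleph_1$ in Theorem \ref{forcing_thm}(2). We
  obtain models, with the continuum as large as we wish, in which
  $\nu \rightarrow_{hc} [\nu]^2_{\aleph_0,2}$ holds whenever $\cf(\nu) \geq \aleph_2$.
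  By Theorem \ref{b_thm}, this relation cannot hold at any other $\nu$. By
  \eqref{zfc_bound}, two colors are necessary whenever $\cf(\nu) \leq 2^{\aleph_0}$.
\end{remark}

\begin{corollary}
  Over $\mathrm{ZFC}$, the following have the same consistency strength.
  \begin{enumerate}
    \item There is a weakly compact cardinal.
    \item $2^{\aleph_0} = \aleph_2$ and
    $\aleph_2 \rightarrow_{hc} [\aleph_2]^2_{\aleph_0,2}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Given (1), apply Theorem \ref{forcing_thm}(1) with $\lambda = \aleph_0$,
  $\mu = \aleph_1$, and $\rho = \kappa$. Conversely, by \cite[Corollary 4.8]{lh}, the
  consistency of $2^{\aleph_0} \rightarrow_{hc} [2^{\aleph_0}]^2_{\aleph_0,2}$ already
  implies that of a weakly compact cardinal.
\end{proof}

\section{Questions} \label{questions_sec}

The proof of Theorem \ref{main_thm} uses guessing models directly, for trees of height
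up to $\nu^+$, and does not pass through Theorem \ref{lh_guessing}. It therefore leaves
open whether the two partition relations differ above the continuum.

\begin{question}
  For regular $\nu > 2^{\aleph_0}$, does $\nu \rightarrow_{wc} (\nu)^2_{\aleph_0}$ imply
  $\nu \rightarrow_{hc} (\nu)^2_{\aleph_0}$?
\end{question}

The graphs constructed in \cite{hsz}, \cite{li}, and Section \ref{forcing_sec} come with
a finite bound on the lengths of the connecting paths. The indirect proof of Theorem
\ref{main_thm} gives no such bound.

\begin{question}
  Assume $\mathsf{PFA}$. Is there $n < \omega$ such that each
  $c:[\omega_3]^2 \rightarrow \omega$ has a monochromatic subgraph of size $\aleph_3$
  whose diameter is at most $n$ after the deletion of any set of at most $\aleph_2$
  vertices?
\end{question}

Finally, Corollary \ref{criterion_cor} and Theorem \ref{step_thm} suggest a common
generalization. They already give a positive answer to the following question when
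$2^{\aleph_0} = \aleph_2$.

\begin{question}
  Assume $(T_{\aleph_0})$, and let $\cf(\nu) \geq \aleph_2$ and $0 < k < \omega$. Does
  $\IP(\cf(\nu),\aleph_0,k)$ imply $\nu \rightarrow_{hc} [\nu]^2_{\aleph_0,k}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bergfalk}
J.~Bergfalk, \emph{Ramsey theory for monochromatically well-connected subsets},
Fund. Math. \textbf{249} (2020), 95--103.

\bibitem{bhs}
J.~Bergfalk, M.~Hru\v{s}\'{a}k, and S.~Shelah, \emph{Ramsey theory for highly connected
monochromatic subgraphs}, Acta Math. Hungar. \textbf{163} (2021), 309--322.

\bibitem{cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory,
Springer, 2010, 775--883.

\bibitem{gjm}
F.~Galvin, T.~Jech, and M.~Magidor, \emph{An ideal game}, J. Symbolic Logic \textbf{43}
(1978), 284--292.

\bibitem{hsz}
M.~Hru\v{s}\'{a}k, S.~Shelah, and J.~Zhang, \emph{More Ramsey theory for highly connected
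monochromatic subgraphs}, Canad. J. Math., published online 2023; arXiv:2305.00882.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{krueger}
J.~Krueger, \emph{Guessing models imply the singular cardinal hypothesis}, Proc. Amer.
Math. Soc. \textbf{147} (2019), 5427--5434.

\bibitem{narrow}
C.~Lambie-Hanson, \emph{Squares and narrow systems}, J. Symbolic Logic \textbf{82}
(2017), 834--859.

\bibitem{lh}
C.~Lambie-Hanson, \emph{A note on highly connected and well-connected Ramsey theory},
Fund. Math. \textbf{260} (2023), 181--197.

\bibitem{li}
X.~Li, \emph{Stationary common-neighborhood properties and partition hypotheses},
preprint, 2026; arXiv:2609.25092.

\bibitem{rst}
N.~Robertson, P.~D. Seymour, and R.~Thomas, \emph{Excluding infinite minors}, Discrete
Math. \textbf{95} (1991), 303--319.

\bibitem{viale}
M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic
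\textbf{163} (2012), 1660--1678.

\bibitem{viale_weiss}
M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom},
Adv. Math. \textbf{228} (2011), 2672--2687.

\end{thebibliography}

\end{document}
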